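\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title[Verma Modules and Hilbert's Tenth Problem]
{On Verma Modules over Kac-Moody Algebras\\ and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Verma module over a symmetrizable Kac-Moody algebra is simple unless its highest weight satisfies one of infinitely many equations found by Kac and Kazhdan. We show that no algorithm can check this condition. For every Diophantine equation we construct a Verma module whose maximal submodule is a direct sum of simple Verma modules, one for each integer solution. Thus there is a single Kac-Moody algebra over which simplicity and finite length of Verma modules are undecidable, for highest weights in a fixed real number field. Furthermore no algorithm decides whether the negative part of a contragredient Lie algebra is finitely presented. For symmetric matrices of finite, affine, or hyperbolic type simplicity is decidable.
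\end{abstract}

\maketitle

\section{Introduction}

The first question about a Verma module $M(\lambda)$ is whether it is simple. For semisimple Lie algebras the theorem of Bernstein, Gelfand, and Gelfand \cite{BGG} answers it by a finite computation. Kac and Kazhdan \cite{KK} extended this theorem to all symmetrizable Kac-Moody algebras. The module $M(\lambda)$ is reducible if and only if
$$2(\lambda+\rho,\gamma)=n(\gamma,\gamma)$$
for some positive root $\gamma$ and some integer $n\geq1$.

Where only real roots occur in this equation, the theory is governed by a Coxeter group, the integral Weyl group of $\lambda$. This is the subject of the work of Deodhar, Gabber, and Kac \cite{DGK}, Kashiwara and Tanisaki \cite{KT}, and Fiebig \cite{Fi}. For algebras of indefinite type, the problem of describing the maximal submodule of $M(\lambda)$ when imaginary roots occur has remained open. There has not even been a procedure to tell whether they occur.

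A related problem is to find the defining relations of the contragredient Lie algebra of an arbitrary symmetric matrix. Gabber and Kac \cite{GK} solved it for generalized Cartan matrices. For the quantum analogues, the Nichols algebras, Andruskiewitsch \cite{A} asked whether finitely many relations suffice.

The earlier work closest to ours is that of Heckenberger and Zheng \cite{HZ}. They characterize the free Nichols algebras of diagonal type, and for one-parameter braidings they arrive at a single quadratic Diophantine equation. The equation of Kac and Kazhdan, written for the vector $n\gamma$, is also a single quadratic equation. Such equations can be decided by a theorem of Grunewald and Segal \cite{GS}. So any undecidability has to come from the condition that $\gamma$ is a root.

We introduce a family of Kac-Moody algebras in which this condition imposes many convex quadratic inequalities. One Kac-Kazhdan equation then forces all of them to be equalities at the same time. We use the fact that the extremal weights of level one of an affine algebra lie on a parabola, which was applied to an indefinite root system by Feingold and Frenkel \cite{FF}.

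Our main aim is to show that the solution set of any Diophantine equation indexes the simple summands of the maximal submodule of a Verma module. By the negative solution of Hilbert's tenth problem \cite{M}, neither of the two problems above has an effective solution. This concerns a module as a whole, since each single weight multiplicity of a simple module can be computed by linear algebra. Our highest weights are real algebraic numbers and their irrationality is used. We do not settle the decision problem for rational weights. We also show that simplicity is decidable for symmetric hyperbolic algebras such as $E_{10}$.

\section{Resonances}

We begin by fixing the notation, which follows \cite{K}. The base field is $\mathbb C$, and $\N$ contains $0$. Let $A=(a_{ij})$ be a symmetric generalized Cartan matrix, and let $\g=\n_-\oplus\h\oplus\n_+$ be its Kac-Moody algebra, with Chevalley generators $e_i,h_i,f_i$. The simple roots $\alpha_i\in\h^*$ are linearly independent. They span the root lattice $Q$ and the monoid $Q_+$. We write $\gamma\leq\eta$ if $\eta-\gamma\in Q_+$.

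The nondegenerate form on $\h^*$ satisfies $(\alpha_i,\alpha_j)=a_{ij}$ and $(\lambda,\alpha_i)=\lambda(h_i)$. Fix $\rho$ with $(\rho,\alpha_i)=a_{ii}/2$. Every linear form on $Q$ is of the form $(\lambda,\cdot)$ for some $\lambda\in\h^*$.

Let $M(\lambda)$ be the Verma module, $N(\lambda)$ its maximal proper submodule, and $L(\lambda)=M(\lambda)/N(\lambda)$. The submodule $N(\lambda)$ is the radical of the contravariant form. Put $P(\eta)=\dim U(\n_-)_{-\eta}$. Let $F_\eta(\lambda)$ be the Gram matrix of the contravariant form on $M(\lambda)_{\lambda-\eta}$ with respect to a fixed basis of $U(\n_-)_{-\eta}$. Its entries are polynomials in $\lambda$. By \cite[Theorem 1]{KK} there is a constant $c_\eta\neq0$ with
\begin{equation}\label{det}
\det F_\eta(\lambda)=c_\eta\prod_{\gamma}\prod_{n\geq1}
\bigl(2(\lambda+\rho,\gamma)-n(\gamma,\gamma)\bigr)^{\mult(\gamma)P(\eta-n\gamma)},
\end{equation}
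where $\gamma$ runs through the positive roots.

\begin{defn}
A \emph{resonance} of $\lambda$ is a pair $(\gamma,n)$ of a positive root and an integer $n\geq1$ such that $2(\lambda+\rho,\gamma)=n(\gamma,\gamma)$.
\end{defn}

The following consequences of (\ref{det}) are well known, see \cite{J,KK}. We include the proofs.

\begin{prop}\label{res}
Let $\lambda\in\h^*$.
\begin{enumerate}
\item $M(\lambda)$ is simple if and only if $\lambda$ has no resonance.
\item For all $\eta\in Q_+$ we have
$$\dim N(\lambda)_{\lambda-\eta}\leq\sum_{(\gamma,n)}\mult(\gamma)P(\eta-n\gamma),$$
where the sum is over the resonances of $\lambda$.
\item If $(\beta,1)$ is a resonance of $\lambda$ and $\beta$ is indivisible in $Q$, then $M(\lambda)$ contains a copy of $M(\lambda-\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate from (\ref{det}).

The corank of $F_\eta(\lambda)$ is at most the order of $\det F_\eta(\lambda+t\rho)$ at $t=0$. Since $(\rho,\gamma)\neq0$ for all positive roots, every linear factor of (\ref{det}) that vanishes at $t=0$ has a simple zero there. This gives (2).

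For (3) let $H$ be the hyperplane of all $\mu$ with $2(\mu+\rho,\beta)=(\beta,\beta)$. There are finitely many pairs $(\gamma,n)$ with $n\gamma<\beta$. None of these $\gamma$ is proportional to $\beta$, since $\beta$ is indivisible. So for $\mu$ in a dense open subset of $H$ none of these pairs is a resonance.

For such $\mu$ the matrix $F_\beta(\mu)$ is singular, and $F_\eta(\mu)$ is regular for all $\eta<\beta$. Hence $N(\mu)_{\mu-\beta}$ is nonzero and is annihilated by all $e_i$. The $e_i$ define a linear map
$$U(\n_-)_{-\beta}\longrightarrow\bigoplus_iU(\n_-)_{-\beta+\alpha_i}$$
which depends polynomially on $\mu$. It has a kernel on a dense subset of $H$, hence on all of $H$, and in particular at $\lambda$. A nonzero vector in this kernel generates a copy of $M(\lambda-\beta)$, because $U(\n_-)$ has no zero divisors.
\end{proof}

\section{Root Systems with Affine Legs}\label{legs}

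\begin{defn}
For $r\geq1$ let $\g_r$ be the Kac-Moody algebra of rank $2r+2$ with simple roots
$$\alpha',\ \alpha,\ a_1,b_1,\ \ldots,\ a_r,b_r,$$
all of square length $2$, such that
$$(\alpha,\alpha')=-3,\qquad(\alpha,a_i)=-1,\qquad(a_i,b_i)=-2\qquad(i=1,\ldots,r).$$
All other pairs of distinct simple roots are orthogonal. We call $\{a_i,b_i\}$ the $i$-th \emph{leg}. It is of type $A_1^{(1)}$.
\end{defn}

We write the elements of $Q$ as
$$\gamma=m'\alpha'+m\alpha+\sum_{i=1}^r\bigl(s_ia_i+(s_i-k_i)b_i\bigr)$$
and regard $m',m,s_i,k_i$ as linear forms on $Q$. Put
$$\sigma_i(\gamma)=ms_i-k_i^2,\qquad\sigma(\gamma)=\sum_{i=1}^r\sigma_i(\gamma).$$
Then $(\gamma,\gamma)=2(m'^2+m^2-3mm')-2\sigma(\gamma)$. In particular
\begin{equation}\label{norm}
(\gamma,\gamma)=-2\bigl(m^2+\sigma(\gamma)\bigr)\qquad\text{if }m'=m.
\end{equation}

We have $(\gamma,a_i)=2k_i-m$ and $(\gamma,b_i)=-2k_i$. So the reflections in $a_i$ and $b_i$ act by
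\begin{equation}\label{refl}
(k_i,s_i)\mapsto(m-k_i,\ s_i+m-2k_i)\qquad\text{and}\qquad(k_i,s_i)\mapsto(-k_i,\ s_i)
\end{equation}
respectively, and they fix all other coordinates. Both preserve $\sigma_i$.

\begin{lma}\label{convex}
Let $\eta$ be a nonempty sum of roots of $\g_r$, each of which has $m\geq1$. Then $\sigma_i(\eta)\geq0$ for all $i$.
\end{lma}

\begin{proof}
First let $\eta$ be a root. Among its conjugates under the two reflections (\ref{refl}) choose one with $|k_i|$ minimal and $k_i\geq0$. Then $k_i\leq m/2$, for otherwise $|m-k_i|<k_i$. This conjugate is a root with $m\geq1$, so it is a positive root. Its coefficient at $b_i$ gives $s_i\geq k_i$. Hence
$$\sigma_i(\eta)=ms_i-k_i^2\geq k_i(m-k_i)\geq0.$$

For $m\geq1$ the inequality $\sigma_i\geq0$ says that the matrix $\left(\begin{smallmatrix}m&k_i\\k_i&s_i\end{smallmatrix}\right)$ is positive semidefinite. This property is preserved by sums.
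\end{proof}

For $x=(x_1,\ldots,x_r)\in\Z^r$ we define
$$\beta_x=\alpha'+\alpha+\sum_{i=1}^r\bigl(x_i^2a_i+(x_i^2-x_i)b_i\bigr).$$
So $\beta_x$ has the coordinates $m'=m=1$, $k_i=x_i$, $s_i=x_i^2$.

\begin{lma}\label{parabola}
Each $\beta_x$ is an indivisible positive root of multiplicity one, and $(\beta_x,\beta_x)=-2$.
\end{lma}

\begin{proof}
By (\ref{refl}) the reflections of the $i$-th leg permute the $\beta_x$. They act by $x_i\mapsto1-x_i$ and $x_i\mapsto-x_i$, and these two maps generate a group that is transitive on $\Z$. So $\beta_x$ is conjugate under the Weyl group to $\beta_0=\alpha'+\alpha$. The root space of $\beta_0$ is spanned by the commutator of the two corresponding Chevalley generators, which is not zero. The square length is given by (\ref{norm}), and $\beta_x$ is indivisible since $m=1$.
\end{proof}

\section{The Verma Module of a Diophantine System}

The coordinates of $\beta_x$ contain both $x_i$ and $x_i^2$. We therefore consider equations that are linear in these quantities.

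\begin{defn}
A \emph{diagonal system} $\Sigma$ is a system of equations
$$c_j+\sum_{i=1}^r\bigl(c_{ji}x_i+d_{ji}x_i^2\bigr)=0\qquad(j=1,\ldots,l)$$
with integer coefficients. We write $\Sol(\Sigma)\subseteq\Z^r$ for its set of solutions. The system is \emph{separated} if for every $i$ the two vectors $(c_{ji})_j$ and $(d_{ji})_j$ in $\Q^l$ are linearly independent.
\end{defn}

Observe that a separated system stays separated if further equations in the same unknowns are added. Every Diophantine equation can be brought into this form, by the usual reduction to degree two.

\begin{lma}\label{normal}
From a polynomial $F\in\Z[z_1,\ldots,z_n]$ one can compute a separated diagonal system $\Sigma$ in $r\geq n$ unknowns such that $x\mapsto(x_1,\ldots,x_n)$ is a bijection from $\Sol(\Sigma)$ onto the set of integer zeros of $F$.
\end{lma}

\begin{proof}
See the Appendix.
\end{proof}

Let $\Sigma$ be a separated diagonal system and let $\g=\g_r$. We define linear forms on $Q$ by
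$$\ell_0=m'-m,\qquad\ell_j=c_jm+\sum_{i=1}^r(c_{ji}k_i+d_{ji}s_i)\quad(j=1,\ldots,l).$$
Let $U\subseteq Q$ be their common kernel. Then $\beta_x\in U$ if and only if $x\in\Sol(\Sigma)$.

Let $\vartheta$ be the positive real $(l+2)$-th root of $2$. We choose a weight $\lambda_\Sigma\in\h^*$ such that
\begin{equation}\label{weight}
(\lambda_\Sigma+\rho,\gamma)=-m(\gamma)+\sum_{j=0}^l\vartheta^{j+1}\ell_j(\gamma)\qquad\text{for all }\gamma\in Q.
\end{equation}
Its values on the simple coroots lie in $\Z[\vartheta]$. The numbers $1,\vartheta,\ldots,\vartheta^{l+1}$ are linearly independent over $\Q$. So the number (\ref{weight}) is rational if and only if $\gamma\in U$, and then it equals $-m(\gamma)$.

\begin{lma}\label{rigid}
Every positive root in $U$ has $m\geq1$. If $\eta$ is a nonempty sum of positive roots in $U$ and
$$(\eta,\eta)=2(\lambda_\Sigma+\rho,\eta),$$
then the sum has only one term, and $\eta=\beta_x$ for some $x\in\Sol(\Sigma)$.
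\end{lma}

\begin{proof}
Let $\gamma\in U$ be a root with $m=0$. Then $m'=0$. The support of a root is connected \cite[Lemma 1.6]{K}, so $\gamma$ is supported on one leg, say the $i$-th. Thus $c_{ji}k_i+d_{ji}s_i=0$ for all $j\geq1$. Since $\Sigma$ is separated we get $k_i=s_i=0$, so $\gamma=0$. This is impossible.

Now let $\eta$ be as stated. We have $\eta\in U$ and $m=m(\eta)\geq1$. By (\ref{norm}) and (\ref{weight}) the assumed equation reads
$$m^2+\sigma_1(\eta)+\cdots+\sigma_r(\eta)=m.$$
All $\sigma_i(\eta)$ are nonnegative by Lemma \ref{convex}. Hence $m=1$ and $\sigma_i(\eta)=0$ for all $i$. The first equation shows that the sum has one term. The others say $s_i=k_i^2$. So $\eta=\beta_x$ with $x_i=k_i$, and $\eta\in U$ gives $x\in\Sol(\Sigma)$.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma$ be a separated diagonal system in $r$ unknowns and let $\lambda=\lambda_\Sigma$. The resonances of $\lambda$ are the pairs $(\beta_x,1)$ with $x\in\Sol(\Sigma)$. The maximal submodule of the $\g_r$-module $M(\lambda)$ is
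$$N(\lambda)\cong\bigoplus_{x\in\Sol(\Sigma)}M(\lambda-\beta_x),$$
and all summands are simple. In particular
$$\ch L(\lambda)=\Bigl(1-\sum_{x\in\Sol(\Sigma)}e^{-\beta_x}\Bigr)\ch M(\lambda).$$
\end{thm}

\begin{proof}
Let $x\in\Sol(\Sigma)$. Then $\beta_x\in U$ and
\begin{equation}\label{betares}
2(\lambda+\rho,\beta_x)=-2=(\beta_x,\beta_x).
\end{equation}
So $(\beta_x,1)$ is a resonance by Lemma \ref{parabola}.

Conversely let $(\gamma,n)$ be a resonance of $\lambda$. Then $(\lambda+\rho,\gamma)$ is rational, so $\gamma\in U$. The sum $\eta=n\gamma$ satisfies $(\eta,\eta)=2(\lambda+\rho,\eta)$. Lemma \ref{rigid} gives $n=1$ and $\gamma=\beta_x$ for a solution $x$.

Next we show that $M(\lambda-\beta_x)$ is simple for $x\in\Sol(\Sigma)$. Assume that $(\gamma,n)$ is a resonance of $\lambda-\beta_x$. Since $(\beta_x,\gamma)$ is an integer, $(\lambda+\rho,\gamma)$ is again rational and $\gamma\in U$. Put $\eta=\beta_x+n\gamma$. Using (\ref{betares}) we get
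\begin{align*}
(\eta,\eta)&=(\beta_x,\beta_x)+2n(\beta_x,\gamma)+n^2(\gamma,\gamma)\\
&=2(\lambda+\rho,\beta_x)+2n(\beta_x,\gamma)+2n(\lambda-\beta_x+\rho,\gamma)\\
&=2(\lambda+\rho,\eta).
\end{align*}
But $\eta$ is a sum of at least two positive roots in $U$, which contradicts Lemma \ref{rigid}. So $M(\lambda-\beta_x)$ is simple by Proposition \ref{res}(1).

By Lemma \ref{parabola} and Proposition \ref{res}(3), the module $N(\lambda)$ contains a copy of $M(\lambda-\beta_x)$ for every solution $x$. These submodules are simple and pairwise non-isomorphic, so their sum is direct. In the weight $\lambda-\eta$ this sum has the dimension
$$\sum_{x\in\Sol(\Sigma)}P(\eta-\beta_x).$$
Since $\mult(\beta_x)=1$, this is the upper bound for $\dim N(\lambda)_{\lambda-\eta}$ given by Proposition \ref{res}(2). Hence the sum is all of $N(\lambda)$.
\end{proof}

\section{Undecidability over a Fixed Kac-Moody Algebra}

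We use the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{M}. It states that for every recursively enumerable set $K\subseteq\N$ there is a polynomial $F\in\Z[z_1,\ldots,z_n]$ such that
$$e\in K\iff F(e,z_2,\ldots,z_n)=0\ \text{ for some }z_2,\ldots,z_n\in\Z.$$

\begin{thm}\label{family}
Let $K\subseteq\N$ be recursively enumerable. Then there are an integer $r$, a real number field $E$, and weights $\lambda_0,\omega$ of $\g_r$ with values in $E$ on the simple coroots, such that the following holds for all $e\in\N$ and $\lambda_e=\lambda_0+e\omega$.
\begin{enumerate}
\item If $e\notin K$, then $M(\lambda_e)$ is simple.
\item If $e\in K$, then $N(\lambda_e)$ is a direct sum of infinitely many simple Verma modules.
\end{enumerate}
The weight $\omega$ vanishes on all simple coroots but one.
\end{thm}

\begin{proof}
Take $F$ as above and adjoin one unknown that does not occur in $F$. Then for each $e$ the set of integer zeros of $F$ with $z_1=e$ is empty or infinite. Apply Lemma \ref{normal} to $F$, and add $x_1-e=0$ as the last equation.

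We obtain separated diagonal systems $\Sigma_e$ whose numbers $r$ of unknowns and $l$ of equations do not depend on $e$. The set $\Sol(\Sigma_e)$ is empty for $e\notin K$ and infinite for $e\in K$. Among the forms $\ell_j$ only $\ell_l=k_1-em$ depends on $e$.

Put $E=\Q(\vartheta)$ and $\lambda_0=\lambda_{\Sigma_0}$, and choose $\omega$ with $(\omega,\gamma)=-\vartheta^{l+1}m(\gamma)$ for all $\gamma\in Q$. Then $\lambda_e$ satisfies (\ref{weight}) for $\Sigma_e$, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{undec}
There is a Kac-Moody algebra with a symmetric Cartan matrix, and there is a real number field $E$, such that none of the following properties can be decided by an algorithm whose input is the list of values $\lambda(h_i)\in E$:
\begin{enumerate}
\item $M(\lambda)$ is simple,
\item $M(\lambda)$ has finite length,
\item the maximal submodule of $M(\lambda)$ is finitely generated,
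\item $\lambda$ has no resonance with an imaginary root.
\end{enumerate}
Furthermore no computable function of the input bounds the least height of an $\eta$ with $N(\lambda)_{\lambda-\eta}\neq0$, for the reducible modules $M(\lambda)$.
\end{cor}

\begin{proof}
Choose $K$ in Theorem \ref{family} to be not recursive. All roots $\beta_x$ are imaginary. So each of the four properties holds for $\lambda_e$ if and only if $e\notin K$. A computable bound on the height would decide (1), since it leaves only finitely many matrices $F_\eta(\lambda)$ to be examined.
\end{proof}

\section{Relations of Contragredient Lie Algebras}

The contragredient Lie algebra $\g(B)$ is defined for every complex square matrix $B$. Its negative part is $\tilde\n/\rr$, where $\tilde\n$ is the free Lie algebra on the $f_i$ and $\rr$ is a graded ideal. For symmetric $B$ we use three facts.
\begin{itemize}
\item $\g(B)$ has a nondegenerate invariant form, which pairs opposite root spaces \cite[Theorem 2.2]{K}.
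\item The ideal $\rr$ is generated by its components of the degrees $-\eta$ with $(\eta,\eta)=2(\rho,\eta)$ \cite[Proposition 9.11]{K}.
\item If $B$ is a generalized Cartan matrix, then $\rr$ is generated by the Serre relations \cite{GK}.
\end{itemize}

Let $\Sigma$ be a separated diagonal system, let $\lambda=\lambda_\Sigma$, and let $A$ be the Cartan matrix of $\g_r$. We enlarge $A$ by one index $*$ to a symmetric matrix $B_\Sigma$, with the new entries
$$b_{*i}=b_{i*}=-\lambda(h_i),\qquad b_{**}=\sqrt{-1}.$$

\begin{thm}\label{relations}
The ideal $\rr$ of $B_\Sigma$ is generated by the Serre relations of $A$ together with one relation of degree $-\alpha_*-\beta_x$ for each $x\in\Sol(\Sigma)$. None of the latter relations can be omitted. The Lie algebra $\tilde\n/\rr$ is finitely presented if and only if $\Sol(\Sigma)$ is finite.
\end{thm}

\begin{proof}
We grade $\tilde\n$ and $\rr$ by the number $p$ of factors $f_*$ and write this degree as a superscript. For $\eta=\gamma+p\alpha_*$ with $\gamma\in Q$, the imaginary part of $(\eta,\eta)-2(\rho,\eta)$ is $p(p-1)$. So $\rr$ is generated by $\rr^0$ and $\rr^1$.

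The $f_i$ with $i\neq*$ generate a copy of the negative part $\n_-$ of $\g_r$ in $\g(B_\Sigma)$ \cite[Exercise 1.2]{K}. So $\rr^0$ is generated by the Serre relations of $A$. Let $I$ be the ideal of $\tilde\n$ generated by $\rr^0$. By Lazard elimination $\tilde\n^1$ is the free $U(\tilde\n^0)$-module on $f_*$. We have $I^1=[\rr^0,\tilde\n^1]$, so $\tilde\n^1/I^1$ is the free $U(\n_-)$-module on $f_*$. We identify it with $M(\lambda)$.

In $\g(B_\Sigma)$ we have $[e_i,f_*]=0$ and $[h_i,f_*]=\lambda(h_i)f_*$ for $i\neq*$. Hence the surjection
$$\pi:M(\lambda)=\tilde\n^1/I^1\longrightarrow\tilde\n^1/\rr^1$$
commutes with these $e_i$ and $f_i$. Its kernel is graded and does not contain $f_*$, so it lies in $N(\lambda)$.

Assume that $\pi(N(\lambda))\neq0$, and take a nonzero homogeneous element $v$ of least height in it. Then $[e_i,v]=0$ for all $i\neq*$. By invariance $v$ is orthogonal to all elements $[e_i,w]$ with $i\neq*$. The degree of $v$ is $-\alpha_*-\gamma$ with $\gamma\neq0$, so these elements span the opposite root space. This contradicts the nondegeneracy of the form. Thus
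$$\rr^1/I^1\cong N(\lambda).$$

By Theorem \ref{main} the highest weight vectors of the summands $M(\lambda-\beta_x)$ generate $N(\lambda)$ and give a basis of $N(\lambda)/\n_-N(\lambda)$. This proves the first two statements.

If $\tilde\n/\rr$ is finitely presented, then $\rr$ is generated as an ideal by finitely many homogeneous elements. Those with $p=0$ lie in $I$, so those with $p=1$ generate the $U(\n_-)$-module $\rr^1/I^1$. Hence $\Sol(\Sigma)$ is finite. The converse follows from the first statement.
\end{proof}

\begin{cor}
There is no algorithm that decides, for a symmetric matrix $B$ of algebraic numbers, whether the negative part of $\g(B)$ is finitely presented. This remains true for matrices of one fixed size which agree, outside one row and one column, with a fixed generalized Cartan matrix $A$. For these matrices it is also undecidable whether the Serre relations of $A$ generate $\rr$.
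\end{cor}

\begin{proof}
Apply Theorem \ref{relations} to the systems $\Sigma_e$ from the proof of Theorem \ref{family}, with $K$ not recursive.
\end{proof}

\section{Hyperbolic Algebras}

The construction needs many legs, that is, many inequalities for the roots. If one quadratic form suffices to describe the roots, then the situation is different. Recall that a connected diagram of indefinite type is \emph{hyperbolic} if all its proper connected subdiagrams are of finite or affine type.

\begin{prop}\label{hyp}
Let $A$ be an indecomposable symmetric generalized Cartan matrix of finite, affine, or hyperbolic type. There is an algorithm that decides, for algebraic numbers $\lambda(h_i)$, whether $M(\lambda)$ is simple.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\begin{eg}
Theorem \ref{main} already produces unusual characters in small rank. Consider the separated system
$$x_1^2-Dx_2^2=c,\qquad x_3=x_1,\quad x_3^2=x_1^2,\qquad x_4=x_2,\quad x_4^2=x_2^2.$$
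The algebra $\g_4$ has rank $10$, and $\lambda$ takes its values in $\Q(2^{1/7})$. For a solution $x$ the root $\beta_x$ has the height
$$2+2(2x_1^2-x_1+2x_2^2-x_2).$$
Take $D=2$ and $c=1$, and replace $e^{-\alpha_i}$ by $t$ for all simple roots. Then $\ch L(\lambda)/\ch M(\lambda)$ becomes
$$1-t^4-t^8-t^{44}-t^{52}-t^{56}-t^{64}-t^{1676}-\cdots.$$
For $D=61$ and $c=-1$ the least positive solution is $(x_1,x_2)=(29718,3805)$. This Verma module has infinite length, although its contravariant form is nondegenerate in all heights below $3\cdot10^9$.
\end{eg}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{normal}]
We start with the unknowns $x_i=z_i$ for $i\leq n$. Every monomial of $F$ of degree at least two is obtained by successive multiplications. For each product of two unknowns $y,y'$, which may coincide, we introduce two new unknowns $u,w$ and the equations
$$u=y+y',\qquad2w=u^2-y^2-y'^2.$$
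They are diagonal. For given integers $y,y'$ they have exactly one solution, which is integral and has $w=yy'$. After these steps $F=0$ has become a linear equation in the unknowns, and we add it to the system.

Finally we introduce for each unknown $y$ a new unknown $\bar y$ and the equations
$$y-\bar y=0,\qquad y^2-\bar y^2=0.$$
In these two equations the coefficients of $y$ are $(1,0)$ and those of $y^2$ are $(0,1)$. The same holds for $\bar y$ up to sign. So the system is separated. All new unknowns are uniquely determined by $z_1,\ldots,z_n$, which gives the bijection.
\end{proof}

We continue with the decidable case.

\begin{proof}[Proof of Proposition \ref{hyp}]
By \cite[Proposition 5.10]{K} the real roots are the $\gamma\in Q$ with $(\gamma,\gamma)=2$, and the imaginary roots are the $\gamma\in Q\setminus\{0\}$ with $(\gamma,\gamma)\leq0$.

Choose a $\Q$-basis $1,\omega_1,\ldots,\omega_d$ of the field generated by the $\lambda(h_i)$ and write
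$$(\lambda+\rho,\gamma)=\varphi_0(\gamma)+\sum_{j=1}^d\omega_j\varphi_j(\gamma)$$
with rational linear forms $\varphi_j$. We claim that $\lambda$ has a resonance if and only if there is a $\gamma\in Q_+\setminus\{0\}$ with $\varphi_1(\gamma)=\cdots=\varphi_d(\gamma)=0$ which satisfies one of the conditions
\begin{enumerate}
\item[(a)] $(\gamma,\gamma)=2$ and $\varphi_0(\gamma)$ is a positive integer,
\item[(b)] $(\gamma,\gamma)=2\varphi_0(\gamma)$ and $\varphi_0(\gamma)\leq0$.
\end{enumerate}
Condition (a) describes the resonances with real roots. If $(\gamma,n)$ is a resonance with an imaginary root, then $n\gamma$ satisfies (b). Conversely a vector $\gamma$ as in (b) is an imaginary root, and $(\gamma,1)$ is a resonance. This proves the claim.

In either case we have one quadratic equation, together with linear equations, linear inequalities, and congruences. By \cite{GSp} the subset of $Q_+$ defined by the linear conditions is a finite union of sets
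$$v_0+\N v_1+\cdots+\N v_q,$$
and these can be computed. On each of them the remaining condition is one quadratic equation in $q$ nonnegative integers. By \cite{GS} there is an algorithm that decides whether a quadratic equation with integer coefficients has a solution in positive integers. We clear denominators, shift the unknowns by one, and apply it to each of the finitely many equations. Proposition \ref{res}(1) completes the proof.
\end{proof}

\end{document}
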